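\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sop}{\mathbf S}
\newcommand{\St}{\mathcal S}
\newcommand{\Sxy}{\mathcal S_{x,y}}
\newcommand{\Col}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}

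\title[HFB with a large potential]{Global uniform in $N$ estimates for the Hartree--Fock--Bogoliubov system with a large potential in the case $\beta\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global in time, uniform in $N$ estimates for the bosonic Hartree--Fock--Bogoliubov system with potential $N^{3\beta}v(N^\beta x)$, $0<\beta\le1$, where $v$ is any even, nonnegative Schwartz function. Earlier estimates of this type required $v$ to be radially decreasing and, in addition, either $\beta<1$ and small pair data (Chong, Dong, Grillakis, Machedon and Zhao) or small $v$ (Huang). We control $\alpha$ derivatives in each variable for $\frac12\le\alpha<\min\{1,\frac14+\frac1{2\beta}\}$. For $\beta>\frac23$ the upper limit is sharp, up to the endpoint. As an application, the condensate converges to the solution of the Gross--Pitaevskii equation, uniformly in time.
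\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ bosons in $\R^3$ with Hamiltonian
\[
-\sum_j\Delta_{x_j}+\frac1N\sum_{j<l}V_N(x_j-x_l),\qquad V_N(x)=N^{3\beta}v(N^\beta x),\quad 0<\beta\le1 .
\]
The case $\beta=1$ is the Gross--Pitaevskii regime. The Hartree--Fock--Bogoliubov (HFB) system, introduced in \cite{GM2} and \cite{BBCFS}, replaces this dynamics by that of a quasi-free state, described by a condensate $\phi(t,x)$ and a symmetric pair excitation kernel $k(t,x,y)$.

We identify kernels with operators. Set $\sh(k)=k+\frac1{3!}k\bar kk+\cdots$, $\ch(k)=1+\frac1{2!}\bar kk+\cdots$, and
\begin{align*}
\Gamma&=\Gamma_c+\Gamma_p, & \Gamma_c&=\phi\otimes\bar\phi, & \Gamma_p&=\tfrac1N\sh(k)\overline{\sh(k)},\\
\Lambda&=\Lambda_c+\Lambda_p, & \Lambda_c&=\phi\otimes\phi, & \Lambda_p&=\tfrac1{2N}\sh(2k)=\tfrac1N\sh(k)\ch(k).
\end{align*}
Let $\rho(t,x)=\Gamma(t,x,x)$, and write $V_NA$ for the kernel $V_N(x-y)A(x,y)$. With
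\[
H=-\Delta+V_N*\rho+V_N\Gamma,\qquad K=V_N\Lambda,
\]
the system is
\begin{align}
i\partial_t\phi&=(-\Delta+V_N*\rho)\phi+(V_N\Gamma_p)\phi+(V_N\Lambda_p)\bar\phi,\label{eqphi}\\
i\partial_t\Gamma_p&=[H,\Gamma_p]+K\bar\Lambda_p-\Lambda_p\bar K,\label{eqG}\\
i\partial_t\Lambda_p&=H\Lambda_p+\Lambda_p\bar H+K\bar\Gamma_p+\Gamma_pK+\tfrac1NK.\label{eqL}
\end{align}
This is the system studied in \cite{CGMZ,CDGMZ,Huang}, with the signs of \cite{CGMZ}. Our $\Gamma$ is the complex conjugate of theirs. As in those papers, we work with smooth global solutions, whose high Sobolev norms may depend on $N$ and $t$ in any way.

The mass $\tr\Gamma$ and the energy per particle
\[
E=\tr(-\Delta\Gamma)+\frac12\iint V_N(x-y)\rho_2(x,y)\,dx\,dy
\]
are conserved \cite{GM2}. Here
\begin{equation}\label{rho2}
\rho_2=|\Lambda|^2+r,\qquad r(x,y)=|\Gamma(x,y)|^2+\rho(x)\rho(y)-2|\phi(x)|^2|\phi(y)|^2 .
\end{equation}
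Since $|\Gamma_p(x,y)|^2\le\Gamma_p(x,x)\Gamma_p(y,y)$, we have $0\le r\le2\rho(x)\rho(y)$.

Our only hypothesis on the potential is
\begin{equation}\label{vhyp}
v\text{ is an even Schwartz function and }v\ge0 .
\end{equation}
Put $D^\alpha=\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha$, fix
\begin{equation}\label{alpha}
\frac12\le\alpha<\alpha_*(\beta):=\min\Big\{1,\frac14+\frac1{2\beta}\Big\},
\end{equation}
and assume that
\begin{equation}\label{data}
\tr\Gamma(0)+E(0)+\|D^\alpha\Lambda(0)\|_{L^2}\le C_0 .
\end{equation}
For $\alpha=\frac12$ the last term is controlled by the first two, because $\|\ch(k)\|_{op}^2\le1+N\tr\Gamma$ and therefore $\Lambda$ is bounded in $H^1(\R^6)$.

We use the coordinates $X=\frac{x+y}2$, $z=x-y$, so that $\nabla_X=\nabla_x+\nabla_y$. Taking suprema over the admissible pairs $\frac2p+\frac3q=\frac32$, $2\le p\le\infty$, define
\begin{align*}
\|\phi\|_{\St}&=\sup\|\phi\|_{L^p(dt)L^q(dx)},\\
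\|A\|_{\Sxy}&=\sup\|A\|_{L^p(dt)L^q(dx)L^2(dy)}+\sup\|A\|_{L^p(dt)L^q(dy)L^2(dx)} .
\end{align*}
Also define
\[
\|A\|_{\Col}=\sup_z\|A\|_{L^2(dt\,dX)},\qquad \|A\|_{\LL^q}=\|A\|_{L^2(dt)L^q(dz)L^2(dX)} .
\]
The norm $\LL^\infty$ is stronger than the collapsing norm $\Col$. Norms of HFB solutions are taken over $t\ge0$. When a fractional time derivative occurs, we follow \cite{CDGMZ}: the solution is continued to $t<0$ by the free flow and the norm is taken over $\R$.

Our main result is the following.

\begin{theorem}\label{main}
Let $0<\beta\le1$ and assume \eqref{vhyp}, \eqref{alpha}, \eqref{data}. There are $N_0$ and $C$, depending only on $v,\alpha,\beta,C_0$, such that the following hold for $N\ge N_0$.

\noindent{\rm(a)} We have
\begin{align}
&\|\rho\|_{L^2(dt\,dx)}+\|\Gamma\|_{L^8(dt)L^\infty(dz)W^{1,4/3}(dX)}\le C,\label{m1}\\
&\|D^\alpha\Lambda\|_{\Sxy}+\|D^\alpha\Gamma\|_{\Sxy}+\|\jb\nabla^\alpha\phi\|_{\St}\le C,\label{m2}\\
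&\|\jb{\nabla_X}^\alpha\Lambda\|_{\Col}+\||\partial_t|^{1/4}\Lambda\|_{\Col}\le C.\label{m3}
\end{align}
{\rm(b)} If $\alpha>\frac12$, then also
\begin{align}
&\|\jb{\nabla_X}^\alpha\Lambda\|_{\LL^\infty}+\||\partial_t|^{1/4}\Lambda\|_{\LL^\infty}\le C,\label{m4}\\
&\|\jb{\nabla_X}^\alpha\Gamma\|_{\LL^\infty}\le C.\label{m5}
\end{align}
{\rm(c)} Suppose $\alpha>\frac12$ and, for $1\le j\le j_0$,
\[
\|D^\alpha\nabla_X^j\Lambda_p(0)\|_{L^2}+\|D^\alpha\nabla_X^j\Gamma_p(0)\|_{L^2}+\|\phi(0)\|_{H^{\alpha+j}}\le C_0 .
\]
Then \eqref{m2}--\eqref{m4} hold for $\nabla_X^j\Lambda$, $\nabla_X^j\Gamma$, $\nabla^j\phi$, and $\||\nabla_X|^{\alpha+j}\Gamma\|_{\Col}\le C$. Here $C$ also depends on $j_0$.

The condensate and pair parts satisfy these bounds separately. If $v$ is radial and nonincreasing, one can take $N_0=1$.
\end{theorem}

\begin{remark}
Local in time estimates for $\beta<1$ are due to Grillakis and Machedon \cite{GM19}. Three global results are close to Theorem \ref{main}, and all three assume that $v$ is radial and nonincreasing.

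Chong, Grillakis, Machedon and Zhao \cite{CGMZ} bound $D^{\frac12+\epsilon}\Lambda$ in $L^\infty(dt)L^2$, for $\beta\le1$ and some $\epsilon>0$, if $\||\nabla_x||\nabla_y|\Lambda(0)\|_{L^2}\ls N$.

Under the same condition, Chong, Dong, Grillakis, Machedon and Zhao \cite[Theorem 1.1]{CDGMZ} prove the estimates above, except \eqref{m5}. They need $\beta<1$, $\alpha$ close to $\frac12$, and pair data of size $N^{-\epsilon}$. Estimate \eqref{m5} answers the question in \cite[Remark 1.2]{CDGMZ}.

Huang \cite[Theorem 1.1]{Huang} proves \eqref{m2} for $\beta=1$ and $\alpha=\frac12$, when $v$ is small depending on $C_0$.

At $\beta=1$, Theorem \ref{main} needs no smallness and no monotonicity, and allows every $\alpha\in[\frac12,\frac34)$.
\end{remark}

We also bound the pair excitations without dividing by $N$.

\begin{theorem}\label{shthm}
Under the assumptions of Theorem \ref{main}, for $N\ge N_0$,
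\[
\|\sh(k)\|_{\Sxy}\le C\big(1+\|\sh(k(0))\|_{L^2}\big).
\]
In particular, if $\|\sh(k(0))\|_{L^2}\le C_0$, then
\begin{equation}\label{sh2}
\|\sh(2k)\|_{\Sxy}+\|\sh(k)\overline{\sh(k)}\|_{\Sxy}\le C .
\end{equation}
\end{theorem}

Estimate \eqref{sh2} was proved in \cite{CDGMZ} for $\beta<1$ with a loss of $\log N$. Huang \cite{Huang} removed the logarithm and treated $\beta=1$ with small $v$.

Finally, we identify the limit of the condensate. Throughout the paper
\[
M=N^\beta,\qquad \kappa=M/N\in(0,1],
\]
and $f_\kappa$ is the solution of $-2\Delta f_\kappa+\kappa vf_\kappa=0$ which tends to $1$ at infinity. Let $b_\kappa=\int vf_\kappa$. Then $b_1$ is $8\pi$ times the scattering length of $v$, and $b_\kappa\to\int v$ as $\kappa\to0$.

\begin{corollary}\label{GP}
Assume also that $\|\sh(k(0))\|_{L^2}\le C_0$. Let $\varphi$ solve $i\partial_t\varphi=-\Delta\varphi+b_\kappa|\varphi|^2\varphi$ with $\varphi(0)=\phi(0)$. Then, for $N\ge N_0$ and all $z$,
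\begin{align}
\|\Lambda(t,X,z)-f_\kappa(Mz)\phi(t,X)^2\|_{L^2(dt\,dX)}&\le C(N^{-\beta/2}+|z|^{1/2}),\label{gp1}\\
\|\phi-\varphi\|_{\St}&\le CN^{-\beta/2}.\label{gp2}
\end{align}
\end{corollary}

Thus, at $\beta=1$, the HFB flow produces the coupling constant of the many-body problem \cite{ESY}, even from uncorrelated data. The correlations in \eqref{gp1} also limit the regularity of $\Lambda$.

\begin{corollary}\label{sharp}
Let $v\not\equiv0$ satisfy \eqref{vhyp}. Let $k(0)=0$, and let $\phi(0)\ne0$ be a fixed Schwartz function. For $\frac12\le\gamma\le1$ there is $c>0$ such that, for large $N$,
\[
\sup_{0\le t\le1}\|D^\gamma\Lambda_p(t)\|_{L^2}\ge cN^{\beta(2\gamma-\frac12)-1}.
\]
Hence \eqref{m2} is false for $\frac14+\frac1{2\beta}<\alpha\le1$.
\end{corollary}

We do not treat the endpoint $\alpha=\alpha_*(\beta)$, and we make no claim about the approximation of the many-body state.

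There are three difficulties. First, at $\beta=1$ the potential $\frac1NV_N$ is not a perturbation, and it does not commute with $D^\alpha$. It does commute with all multipliers in $(t,X)$. We take the Fourier transform in these variables and invert a Birman--Schwinger operator in $z$, uniformly over a family of anisotropic Sobolev spaces.

Second, the term $\Lambda(t,x,x)\Gamma(t,x,y)$ is quadratic in the unknown norms, which is why smallness was needed before. Since $\Gamma\ge0$, its second factor can be bounded using only the energy and $\|\rho\|_{L^2(dt\,dx)}$. The estimate for $\Lambda$ then becomes linear. This point of view is taken in \cite{CGMZ}, with a loss of powers of $N$.

Third, if $v$ is not monotone, the interaction term in the Morawetz identity has no sign. We show that it is nonnegative to leading order once the profile $f_\kappa$ is inserted, and we control the error by a continuity argument.

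\section{The main linear estimate}

Let $\Sop=\frac1i\partial_t-\Delta_x-\Delta_y$ and $\Sop_\pm=\frac1i\partial_t-\Delta_x+\Delta_y$. The variables dual to $t,x,y,X,z$ are $\tau,\xi,\eta,P,\zeta$. Thus $\xi=\frac P2+\zeta$, $\eta=\frac P2-\zeta$, and $\Sop$ has symbol $\tau+\frac12|P|^2+2|\zeta|^2$. Let $\PP$ be the multiplier $(1+|\tau|+|P|^2)^{1/2}$, let $h(t)$ be the Heaviside function, and let
\[
Gf(t)=i\int_{-\infty}^te^{i(t-t')(\Delta_x+\Delta_y)}f(t')\,dt' .
\]
We denote by $\St'$ the sum of the spaces $L^{p'}(dt)L^{q'}(dx)L^2(dy)$, and of the same spaces with $x,y$ exchanged, for
\[
(p',q')=\big(\tfrac85,\tfrac43\big),\quad\big(\tfrac43,\tfrac32\big),\quad\big(\tfrac4{3-\alpha},\tfrac6{4+\alpha}\big).
\]
These pairs are dual to admissible pairs, and $1<p'<2$. Implicit constants never depend on $N$.

Fix $s$ such that
\begin{equation}\label{schoice}
\alpha\le s\le2\alpha-\tfrac12,\qquad s<1,\qquad \beta(2\alpha+\tfrac12-s)\le1,
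\end{equation}
with $s>\alpha$ if $\alpha>\frac12$. For $\alpha<\frac34$ take $s=2\alpha-\frac12$. For $\frac34\le\alpha<\alpha_*(\beta)$ take $s$ close to $1$. The last condition says that $M^{2\alpha+\frac12-s}\le N$.

Put $W(z)=\frac1NV_N(z)=\kappa M^2v(Mz)$ and consider, for $t\in\R$,
\begin{equation}\label{lin}
\Sop\Lambda+hW\Lambda=hF,\qquad\Lambda(0)=\Lambda_0 .
\end{equation}
Let $U$ solve the same problem with $W=0$. Set
\[
g=hW\Lambda,\qquad \ell=hU|_{z=0},\qquad \NN=\|D^\alpha\Lambda_0\|_{L^2}+\|D^\alpha F\|_{\St'},
\]
so that $\Lambda=U-Gg$.

\begin{theorem}\label{linthm}
Assume \eqref{vhyp} and \eqref{alpha}. For all $N\ge1$,
\begin{align}
\|D^\alpha\Lambda\|_{\Sxy}+\|\PP^s\Lambda\|_{\Col}&\ls\NN,\label{l1}\\
\|D^\alpha Gg\|_{\Sxy}+N\|Gg\|_{\Sxy}&\ls\NN.\label{l2}
\end{align}
Moreover $\|\ell\|_{L^2(dt\,dX)}\ls\NN$, and for every $z$,
\begin{equation}\label{l3}
\|h\Lambda(\cdot,\cdot,z)-f_\kappa(Mz)\ell\|_{L^2(dt\,dX)}\ls(M^{-1/2}+|z|^{1/2})\NN .
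\end{equation}
If $\alpha>\frac12$, then also
\begin{equation}\label{l4}
\|\jb{\nabla_X}^\alpha\Lambda\|_{\LL^\infty}+\||\partial_t|^{1/4}\Lambda\|_{\LL^\infty}\ls\NN .
\end{equation}
\end{theorem}

\section{Preliminary estimates for the free equation}

We use the following known results. Theorem numbers refer to the arXiv versions.

\begin{proposition}\label{known}
{\rm(i)} If $\Sop u=f+F$ and $u(0)=u_0$, then
\[
\|u\|_{\Sxy}+\|u\|_{\LL^6}\ls\|u_0\|_{L^2}+\|f\|_{\LL^{6/5}}+\|F\|_{\St'} .
\]
{\rm(ii)} For the same $u$ and $\alpha>\frac12$,
\[
\|\jb{\nabla_X}^\alpha u\|_{\LL^\infty}+\||\partial_t|^{1/4}u\|_{\LL^\infty}\ls\|D^\alpha u_0\|_{L^2}+\|D^\alpha f\|_{\LL^{6/5}}+\|D^\alpha F\|_{\St'} .
\]
{\rm(iii)} If $\Sop u=f$ and $u(0)=0$, then $\|u\|_{\Sxy}\ls\|\PP^{1/2}f\|_{L^1(dz)L^2(dt\,dX)}$.

\noindent{\rm(iv)} If $\Sop_\pm u=F$ and $u(0)=u_0$, then $\|u\|_{\Sxy}\ls\|u_0\|_{L^2}+\|F\|_{\St'}$. For $\alpha>\frac12$, also $\||\nabla_X|^\alpha u\|_{\Col}\ls\|D^\alpha u_0\|_{L^2}+\|D^\alpha F\|_{\St'}$.
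\end{proposition}

Part (i) is from \cite{CGMZ}, in the form \cite[Theorem 4.1]{CDGMZ}. Part (ii) is \cite[Lemmas 4.5, 4.6]{CDGMZ}, part (iii) is \cite[Theorem 3.2]{Huang}, and part (iv) is \cite[Proposition 6.1]{CDGMZ}. Parts (i) and (ii) apply to $u=Gf$, since $\|Gf(0)\|_{L^2}\ls\|f\|_{\LL^{6/5}}$ by duality.

We need a collapsing estimate with more derivatives.

\begin{lemma}\label{trace}
Let $\frac12\le\alpha<1$, $0\le\sigma\le2\alpha-\frac12$ and $\sigma<1$. If $|b(\xi,\eta)|\ls(1+|\xi|+|\eta|)^{2\alpha-\frac12-\sigma}$, then
\[
\|\PP^\sigma b(D)U\|_{\Col}+\|\PP^\sigma b(D)hU\|_{\Col}\ls\NN .
\]
In particular,
\begin{equation}\label{holder}
\|hU(\cdot,\cdot,z)-\ell\|_{L^2(dt\,dX)}\ls|z|^{1/2}\NN .
\end{equation}
\end{lemma}

\begin{proof}
We first bound $U$ when $F=0$, by the method of \cite{KM}. Fix $z$, take the Fourier transform in $(t,X)$ and apply Cauchy--Schwarz in $\zeta$. It then suffices to bound
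\begin{equation}\label{sphere}
R^{4\alpha-1}\,\varrho\int_{S^2}\jb{\tfrac P2+\varrho\omega}^{-2\alpha}\jb{\tfrac P2-\varrho\omega}^{-2\alpha}\,d\omega ,
\end{equation}
where $2\varrho^2=-\tau-\frac12|P|^2$ and $R=1+|P|+\varrho$. For each $\omega$, one of the two factors is $\ls R^{-2\alpha}$. Also $\int_{S^2}\jb{\frac P2\pm\varrho\omega}^{-2\alpha}d\omega\ls R^{-2\alpha}$. This is clear unless $\varrho\sim|P|\gg1$. In that case $|\frac P2\pm\varrho\omega|\gtrsim R\,\angle(\omega,\mp P)$, and the angular singularity is integrable because $\alpha<1$. So \eqref{sphere} is bounded.

Next let $\|u\|_Y=\|\PP^\sigma u\|_{L^2(dt\,dX)}$. For disjoint time intervals $I_n$ we claim that
\begin{equation}\label{cut}
\Big\|\sum_n1_{I_n}u_n\Big\|_Y^2\ls\sum_n\|u_n\|_Y^2 .
\end{equation}
Only the time derivative needs proof, and we may assume $\sigma>0$. The square of the $\dot H^{\sigma/2}(dt)L^2(dX)$ norm is a multiple of
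\[
\iint\frac{\|u(t)-u(t')\|_{L^2}^2}{|t-t'|^{1+\sigma}}\,dt\,dt' .
\]
Pairs $t,t'$ in the same $I_n$ contribute at most $C\|u_n\|_Y^2$. The remaining pairs contribute at most
\[
C\sum_n\int_{I_n}\|u_n(t)\|_{L^2}^2\operatorname{dist}(t,\partial I_n)^{-\sigma}dt .
\]
Since $\sigma<1$, the fractional Hardy inequality gives \eqref{cut}. (The case of one interval is used in \cite{CDGMZ}.) In particular, multiplication by $h$ is bounded on $Y$.

For the Duhamel term we use the decomposition of Christ and Kiselev \cite{CK}. We may assume that $hD^\alpha F$ has norm $1$ in one of the spaces defining $\St'$. For each $m\ge1$, divide $[0,\infty)$ by successive bisection into consecutive intervals $I_{m,1},\dots,I_{m,2^m}$, on each of which this norm is $2^{-m/p'}$. Then, with $\Delta=\Delta_x+\Delta_y$,
\[
G(hF)=i\sum_{m\ge1}\ \sum_{n\text{ odd}}1_{I_{m,n+1}}(t)\,e^{it\Delta}\int_{I_{m,n}}e^{-it'\Delta}F(t')\,dt' .
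\]
Apply $b(D)$ and fix $z$. By \eqref{cut}, the case $F=0$ and the dual Strichartz estimate, the $m$-th term has $Y$ norm $\ls2^{m/2-m/p'}$. This is summable since $p'<2$.

The traces are continuous in $z$, by density and uniform convergence of the series. Finally, \eqref{holder} is the case $\sigma=0$, $b=|z|^{-1/2}(e^{iz\cdot\zeta}-1)$.
\end{proof}

\section{Proof of Theorem \ref{linthm}}

For $\operatorname{Im}\lambda\ge0$, let $R(\lambda)=\frac12(-\Delta_z-\lambda^2)^{-1}$ be convolution with $e^{i\lambda|z|}/(8\pi|z|)$. The operator $\jb z^{-2}R(\lambda)\jb z^{-2}$ on $L^2(\R^3)$ is Hilbert--Schmidt and continuous in $\lambda$. Its operator norm is $O(\jb\lambda^{-1})$ by the limiting absorption principle \cite{Agmon}.

For a weight $m(\zeta)>0$, let $\HH_m$ be the space with norm $\|\jb z^2m(D)u\|_{L^2(\R^3)}$. We consider weights satisfying
\begin{equation}\label{weight}
m(\zeta)\le C_1\jb{\zeta-\zeta'}^2m(\zeta'),\qquad|\nabla m|+|\nabla^2m|\le C_1m .
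\end{equation}

\begin{lemma}\label{BS}
Let $0\le\kappa\le1$, $\operatorname{Im}\lambda\ge0$ and $T=\kappa vR(\lambda)$. Then $1+T$ is invertible on $\HH_1$. If $m$ satisfies \eqref{weight}, then
\begin{align}
\|vu\|_{\HH_m}&\le C\|\jb z^{-2}m(D)u\|_{L^2},\label{vmult}\\
\|(1+T)^{-1}u\|_{\HH_m}&\le C\|u\|_{\HH_m},\label{inv}
\end{align}
where $C$ depends only on $v$ and $C_1$.
\end{lemma}

\begin{proof}
Suppose $m_1,m_2$ satisfy the derivative bounds in \eqref{weight}, and $m_1(\zeta)\ls\jb{\zeta-\zeta'}^2m_2(\zeta')$. Then
\begin{equation}\label{schur}
\jb z^2m_1(D)\,v\,m_2(D)^{-1}\jb z^2\quad\text{is bounded on }L^2 .
\end{equation}
Indeed, its kernel on the Fourier side is a multiple of
\[
(1-\Delta_\zeta)(1-\Delta_{\zeta'})\big[m_1(\zeta)\hat v(\zeta-\zeta')m_2(\zeta')^{-1}\big]=O(\jb{\zeta-\zeta'}^{-4}).
\]
The choice $m_1=m_2=m$ gives \eqref{vmult}. Since $m(D)$ commutes with $R(\lambda)$, it follows that $\|T\|_{\HH_m\to\HH_m}\ls\jb\lambda^{-1}$. For $|\lambda|\ge\lambda_0(v,C_1)$ the Neumann series therefore converges on both $\HH_1$ and $\HH_m$.

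Now let $|\lambda|\le\lambda_0$. On $\HH_1$, the operator $T$ is compact and continuous in $(\kappa,\lambda)$. Suppose $(1+T)u=0$ and put $w=R(\lambda)u$. Then
\[
u=-\kappa vw,\qquad(-2\Delta+\kappa v)w=2\lambda^2w .
\]
If $\operatorname{Im}\lambda>0$, then $w\in H^2$ and $\lambda^2\notin[0,\infty)$, so $w=0$ because $v\ge0$. If $\lambda=0$, then
\[
0\le\langle R(0)u,u\rangle=-\kappa\int v|w|^2,
\]
so $u=0$. If $\lambda$ is real and nonzero, then $w\in L^2$ by Agmon's theorem \cite{Agmon}, and $w=0$ because there are no positive eigenvalues \cite{Kato}. By the Fredholm alternative and compactness of the parameter set, $(1+T)^{-1}$ is uniformly bounded on $\HH_1$.

Normalize $m(0)=1$, so that $\jb\zeta^{-2}\ls m\ls\jb\zeta^2$. Use $\jb D^2R(\lambda)=\frac12+(1+\lambda^2)R(\lambda)$, together with \eqref{schur} for the pairs $(m,\jb\zeta^2)$ and $(1,m\jb\zeta^2)$. This shows that $T:\HH_1\to\HH_m$ and $T:\HH_m\to\HH_1$ are uniformly bounded. Now \eqref{inv} follows from
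\[
(1+T)^{-1}=1-T+T(1+T)^{-1}T .\qedhere
\]
\end{proof}

The lemma also constructs the scattering solution:
\begin{equation}\label{fk}
f_\kappa=1-\kappa R(0)(vf_\kappa),\qquad vf_\kappa=(1+\kappa vR(0))^{-1}v .
\end{equation}
It is continuous in $\kappa\in[0,1]$, with $f_0=1$. By the maximum principle, $0\le f_\kappa\le1$.

\begin{proof}[Proof of Theorem \ref{linthm}]
The required estimates for $U$ and $\ell$ are in Proposition \ref{known} and Lemma \ref{trace}, so we study $Gg$. Write $\|u\|_w=\|\jb{Mz}^2u\|_{L^2(dt\,dX\,dz)}$. By H\"older's inequality, for $a=0,\frac12,1$,
\begin{equation}\label{w}
\begin{gathered}
\|u\|_{\LL^{6/5}}\ls M^{-1}\|u\|_w,\\
\sup_z\int\frac{\|u(\cdot,\cdot,z')\|_{L^2(dt\,dX)}}{|z-z'|^a}\,dz'\ls M^{a-\frac32}\|u\|_w .
\end{gathered}
\end{equation}

\emph{Step 1. The collapsing estimate.}
Since $Gg$ vanishes for $t<0$, we have $g+WGg=WhU$. Let a tilde denote the Fourier transform in $(t,X)$. Then
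\begin{equation}\label{fiber}
\widetilde{Gg}=R(\lambda)\tilde g,\qquad(1+WR(\lambda))\tilde g=W\widetilde{hU},\qquad 2\lambda^2=-\tau-\tfrac12|P|^2+i0 .
\end{equation}
Dilation by $M$ turns $WR(\lambda)$ into $\kappa vR(\lambda/M)$, so Lemma \ref{BS} applies for each $(\tau,P)$.

To justify \eqref{fiber}, note that $\|\Lambda(t)\|_{L^2}\le C_N(1+t)\NN$ for $t\ge0$. So the identities hold after multiplying $g$, $Gg$ and $hU$ by $e^{-\epsilon t}$, with $i\epsilon$ in place of $i0$. Lemma \ref{BS} gives $\|e^{-\epsilon t}g\|_w\ls\|WhU\|_w<\infty$, and we let $\epsilon\to0$.

The multiplier $\PP$ is constant for fixed $(\tau,P)$. Therefore Lemma \ref{BS} with $m=1$ and Lemma \ref{trace} give
\begin{equation}\label{gest}
\|\PP^sg\|_w\ls\|\jb{Mz}^2W\|_{L^2}\|\PP^shU\|_{\Col}\ls M^{3/2}N^{-1}\NN .
\end{equation}
The kernel of $R(\lambda)$ is bounded by $|z-z'|^{-1}$, so \eqref{w} with $a=1$ yields $\|\PP^sGg\|_{\Col}\ls\kappa\NN$. Proposition \ref{known}(iii) and \eqref{w} with $a=0$ yield $\|Gg\|_{\Sxy}\ls N^{-1}\NN$.

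\emph{Step 2. High frequencies.}
Let $\theta$ be a smooth cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. For dyadic $L\ge1$, let $Q_{\le L}$ have symbol $\theta(\tau/L^2)\theta(P/L)$. Put $Q_1=Q_{\le1}$ and $Q_L=Q_{\le L}-Q_{\le L/2}$ for $L\ge2$. Let $L_0\in[M,2M)$ be dyadic, and let $Q_{hi}=1-Q_{\le L_0}$. We claim that
\begin{equation}\label{hi}
\|D^\alpha Q_{hi}g\|_{\LL^{6/5}}\ls\NN .
\end{equation}

Let $m_M=(M^2+|\xi|^2)^{\alpha/2}(M^2+|\eta|^2)^{\alpha/2}$. By \cite[Chapter V, \S3.2, Lemma 2]{Stein}, $|\xi|^\alpha\jb\xi^{-\alpha}$ is the Fourier transform of a finite measure, and $\jb\xi^\alpha=\hat\nu_1+|\xi|^\alpha\hat\nu_2$ with finite measures $\nu_1,\nu_2$. Rescaling, we find measures $\mu_j$, of mass bounded uniformly in $M$, such that $\jb\xi^\alpha\jb\eta^\alpha=\hat\mu_0m_M$ and
\begin{equation}\label{meas}
m_M=\hat\mu_1\jb\xi^\alpha\jb\eta^\alpha+M^\alpha\big(\hat\mu_2\jb\xi^\alpha+\hat\mu_3\jb\eta^\alpha\big)+M^{2\alpha}\hat\mu_4 .
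\end{equation}
Convolution with $\mu_j$ is bounded on the translation invariant spaces $\LL^q$ and $\Col$.

For fixed $P$, dilation by $M$ turns $m_M$ into
\[
M^{2\alpha}\jb{\tfrac P{2M}+\zeta}^\alpha\jb{\tfrac P{2M}-\zeta}^\alpha .
\]
This weight satisfies \eqref{weight} uniformly in $P$ and $M$. By \eqref{w}, \eqref{fiber}, \eqref{inv} and \eqref{vmult},
\[
\|D^\alpha Q_{hi}g\|_{\LL^{6/5}}\ls M^{-1}\|m_M(D)Q_{hi}g\|_w\ls\kappa M\|\jb{Mz}^{-2}m_M(D)Q_{hi}hU\|_{L^2}.
\]
By \eqref{meas} and H\"older's inequality in $z$, the last norm is at most a constant times
\begin{multline*}
M^{-1}\|D^\alpha U\|_{\LL^6}+M^{\alpha-\frac32}\big(\|\jb{\nabla_x}^\alpha Q_{hi}hU\|_{\Col}+\|\jb{\nabla_y}^\alpha Q_{hi}hU\|_{\Col}\big)\\
+M^{2\alpha-\frac32}\|Q_{hi}hU\|_{\Col}.
\end{multline*}
On the support of $Q_{hi}$ we have $\PP\ge M$. We apply Proposition \ref{known}(i) to the first term, and Lemma \ref{trace} with $\sigma=s-\alpha$ and $\sigma=s$ to the others. Since $s\le2\alpha-\frac12$, the sum is $\ls M^{2\alpha-\frac32-s}\NN$. This proves \eqref{hi}, because $\kappa M^{2\alpha-\frac12-s}\le1$ by \eqref{schoice}.

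\emph{Step 3. Low frequencies.}
We separate a resonant and an elliptic region, as in \cite[Proposition 4.7]{CDGMZ} and \cite{Huang}. Put $c_L=N^{-1}L^{-s}\NN$. By \eqref{gest} and \eqref{w},
\begin{equation}\label{cL}
\|Q_Lg\|_{L^1(dz)L^2(dt\,dX)}\ls c_L,\qquad\|Q_Lg\|_{L^2}\ls M^{3/2}c_L .
\end{equation}
Let $\Pi_L$ have symbol $\theta(\zeta/2L)$, and write $Gg=Gg_1+\sum_{L\le L_0}e_L$, where
\[
g_1=Q_{hi}g+\sum_{L\le L_0}\Pi_LQ_Lg,\qquad e_L=G(1-\Pi_L)Q_Lg .
\]
All spatial frequencies of $\Pi_LQ_Lg$ are $\ls L$. Bernstein's inequality gives
\[
\sum_{L\le L_0}\|D^\alpha\Pi_LQ_Lg\|_{\LL^{6/5}}\ls\sum_{L\le L_0}L^{2\alpha+\frac12}c_L\ls N^{-1}M^{2\alpha+\frac12-s}\NN\le\NN .
\]
Hence $\|D^\alpha g_1\|_{\LL^{6/5}}\ls\NN$, and $Gg_1$ is controlled by Proposition \ref{known}(i), (ii).

On the Fourier support of $e_L$ we have $|\zeta|\ge2L$. There the symbol of $\Sop$ is at least $|\zeta|^2$, and $\jb\xi,\jb\eta\ls|\zeta|$. Let $n(\zeta)$ be the $L^2(d\tau\,dP)$ norm of the full Fourier transform of $Q_Lg$. By \eqref{cL}, $\|n\|_{L^\infty}\ls c_L$ and $\|n\|_{L^2}\ls M^{3/2}c_L$. Using the first bound for $|\zeta|\le M$ and the second for $|\zeta|>M$, we get
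\begin{align*}
\|D^\alpha e_L\|_{L^2}&\ls\||\zeta|^{2\alpha-2}n\|_{L^2}\ls M^{2\alpha-\frac12}c_L,\\
\|e_L\|_{\LL^\infty}&\ls\||\zeta|^{-2}n\|_{L^1}\ls Mc_L .
\end{align*}

If $u$ has Fourier support in $|\tau|\ls L^2$, $|P|\ls L$, then $\|u\|_{\Sxy}\ls L\|u\|_{L^2}$. Indeed, Minkowski's inequality gives $\|u\|_{L^q(dx)L^2(dy)}\le\|u\|_{L^2(dz)L^q(dX)}$, and likewise with $x,y$ exchanged. Bernstein's inequality in $X$ and $t$ then costs $L^{\frac32-\frac3q}L^{1-\frac2p}=L$. Since $s<1$, it follows that
\[
\sum_{L\le L_0}\|D^\alpha e_L\|_{\Sxy}\ls M^{2\alpha-\frac12}\sum_{L\le L_0}Lc_L\ls N^{-1}M^{2\alpha+\frac12-s}\NN\le\NN .
\]
This completes the proof of \eqref{l1} and \eqref{l2}. If $\alpha>\frac12$, then $s>\alpha$, and the $e_L$ contribute $\ls\sum_LL^\alpha Mc_L\ls\NN$ to \eqref{l4}.

\emph{Step 4. The profile.}
Let $e=(hU-\ell)-(G-R(0))g$, where $R(0)$ acts in $z$. The kernel of $R(\lambda)-R(0)$ is $O(|\lambda|^{1/2}|z-z'|^{-1/2})$, and $|\lambda|\ls\PP$. So \eqref{holder}, \eqref{gest} and \eqref{w} with $a=\frac12$ give
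\[
\|e(\cdot,\cdot,z)\|_{L^2(dt\,dX)}\ls(|z|^{1/2}+M^{-1/2})\NN .
\]
We have $h\Lambda=\ell-R(0)g+e$. Put $d=g-Wf_\kappa(Mz)\ell$. By \eqref{fk},
\[
(1+WR(0))d=We,\qquad h\Lambda-f_\kappa(Mz)\ell=e-R(0)d .
\]
Lemma \ref{BS} gives $\|d\|_w\ls\|We\|_w\ls\NN$. Then $\|R(0)d\|_{\Col}\ls M^{-1/2}\NN$ by \eqref{w}, which proves \eqref{l3}.
\end{proof}

\section{The nonlinear equation, step 1: conditional estimates}

Define the $\mathbb C\oplus L^2(\R^3)$-valued function
\[
\psi(t,x)=\big(\phi(t,x),\,N^{-1/2}\sh(k)(t,x,\cdot)\big).
\]
Then $\Gamma(x,y)=\langle\psi(x),\psi(y)\rangle$ and $\rho=|\psi|^2$. The kernels $\Gamma_c,\Gamma_p$ are obtained in the same way from the two components. The conservation laws give $\|\psi(t)\|_{H^1}^2\le C_0$.

Let $*$ stand for $c$ or $p$. Since $\alpha<1$, the bound on $\psi$ and \eqref{data} control $D^\alpha\Lambda_*(0)$ and $D^\alpha\Gamma_*(0)$ in $L^2$. For a time interval $I$, set
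\[
\omega(t)=\|\psi(t)\|_{L^4}\ls1,\qquad\mu(I)=\|\rho\|_{L^2(I\times\R^3)}=\|\omega\|_{L^4(I)}^2 .
\]
As in \cite[Lemma 6.2]{CDGMZ}, H\"older's inequality gives
\begin{equation}\label{G1}
\sup_z\|\Gamma_*(t,\cdot,z)\|_{W^{1,4/3}(dX)}\ls\omega(t),\qquad\|\omega\|_{L^8(I)}\ls\mu(I)^{1/4}.
\end{equation}
With $q=\frac4{1+\alpha}$, interpolation between $L^4$ and $H^1$ also gives
\begin{equation}\label{G2}
\|D^\alpha\Gamma_*(t)\|_{L^q(dx)L^2(dy)}\le\|\jb\nabla^\alpha\psi\|_{L^q}\|\jb\nabla^\alpha\psi\|_{L^2}\ls\omega(t)^{1-\alpha}.
\end{equation}

We write $\BB(A,B)$ for either of the expressions
\[
\int V_N(z)A(x,x-z)B(x-z,y)\,dz,\qquad\int V_N(z)A(x-z,x-z)B(x,y)\,dz,
\]
up to signs, complex conjugates and exchange of $x$ and $y$. Let $a_z(x)$ be the factor coming from $A$, and put $n_A(t)=\int V_N(z)\|a_z(t)\|_{H^\alpha}dz$. By Minkowski's inequality,
\begin{equation}\label{nA}
\|n_A\|_{L^2(I)}\ls\|\jb{\nabla_X}^\alpha A\|_{\Col(I)} .
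\end{equation}
Suppressing finite sums, \eqref{eqphi}--\eqref{eqL} give
\begin{equation}\label{system}
\begin{aligned}
\Sop\Lambda_c&=F_c:=\BB(\Gamma_*,\Lambda_c)+\BB(\Lambda_p,\Gamma_c),\\
\Sop\Lambda_p+W\Lambda&=F_p:=\BB(\Gamma_*,\Lambda_p)+\BB(\Lambda_*,\Gamma_p),\\
\Sop_\pm\Gamma_c&=\BB(\Gamma_*,\Gamma_c)+\BB(\Lambda_p,\Lambda_c),\\
\Sop_\pm\Gamma_p&=\BB(\Gamma_*,\Gamma_p)+\BB(\Lambda_*,\Lambda_p).
\end{aligned}
\end{equation}
Thus $\Lambda$ solves \eqref{lin} with $F=F_c+F_p$. Let $\St^4$ denote the part of the norm $\Sxy$ with $(p,q)=(4,3)$.

\begin{lemma}\label{bil}
For $0\le\gamma\le\alpha$,
\begin{align}
\|D^\gamma\BB(\Gamma_*,B)\|_{\St'(I)}&\ls\mu(I)^{1/4}\|D^\gamma B\|_{\Sxy(I)},\label{b1}\\
\|D^\gamma\BB(A,B)\|_{\St'(I)}&\ls\|n_A\|_{L^2(I)}\|D^\gamma B\|_{\St^4(I)},\label{b2}\\
\|D^\alpha\BB(A,\Gamma_*)\|_{\St'(I)}&\ls\mu(I)^{\frac{1-\alpha}2}\|n_A\|_{L^2(I)}.\label{b3}
\end{align}
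Estimates \eqref{b1}, \eqref{b2} also hold for Hilbert space valued functions $B(t,x)$, with $\jb{\nabla_x}^\gamma$ and the Strichartz norms in $x$.
\end{lemma}

\begin{proof}
We use the Kato--Ponce inequality \cite{GO}
\[
\|aB\|_{W^{\alpha,r}}\ls\|a\|_{W^{\alpha,p_1}}\|B\|_{L^{q_1}}+\|a\|_{L^{p_2}}\|B\|_{W^{\alpha,q_2}},\qquad\tfrac1r=\tfrac1{p_i}+\tfrac1{q_i},
\]
with $(\frac1{p_1},\frac1{q_1};\frac1{p_2},\frac1{q_2})$ equal, in turn, to
\[
\big(\tfrac34-\tfrac{1-\alpha}3,\tfrac{1-\alpha}3;\tfrac7{12},\tfrac16\big),\qquad\big(\tfrac12,\tfrac16;\tfrac13,\tfrac13\big),\qquad\big(\tfrac12,\tfrac{1+\alpha}6;\tfrac{5-\alpha}{12},\tfrac{1+\alpha}4\big).
\]
Since $\frac12\le\alpha<1$, Sobolev embedding gives, for $\gamma=\alpha$,
\begin{align*}
\|aB\|_{W^{\gamma,4/3}}&\ls\|a\|_{W^{1,4/3}}\|B\|_{W^{\gamma,6}},\\
\|aB\|_{W^{\gamma,3/2}}&\ls\|a\|_{H^\alpha}\|B\|_{W^{\gamma,3}},\\
\|aB\|_{W^{\alpha,6/(4+\alpha)}}&\ls\|a\|_{H^\alpha}\|B\|_{W^{\alpha,4/(1+\alpha)}}.
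\end{align*}
The first two hold for $\gamma=0$ by H\"older's inequality, and so for $0\le\gamma\le\alpha$ by interpolation. For fixed $a$ these are bounds for a linear operator, so they extend to Hilbert space valued $B$.

Apply them to $a_z$ and the $L^2(dy)$-valued function $\jb{\nabla_y}^\gamma B$, integrate against $V_N(z)\,dz$, and use H\"older's inequality in time. For \eqref{b1} use \eqref{G1} and $\frac18+\frac12=\frac58$. For \eqref{b2} use $\frac12+\frac14=\frac34$. For \eqref{b3} use \eqref{G2} and $\frac12+\frac{1-\alpha}4=\frac{3-\alpha}4$.
\end{proof}

\begin{proposition}\label{cond}
Let $N\ge1$ and $T<\infty$, and suppose $\mu([0,T])\le\mu_0$. Then, on $[0,T]$,
\begin{multline*}
\|D^\alpha\Lambda_*\|_{\Sxy}+\|\jb{\nabla_X}^\alpha\Lambda_*\|_{\Col}+\|D^\alpha F_*\|_{\St'}\\
+\|D^\alpha\Gamma_*\|_{\Sxy}+\|\jb\nabla^\alpha\phi\|_{\St}\le C(\mu_0),
\end{multline*}
with a constant independent of $N$ and $T$.
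\end{proposition}

\begin{proof}
For $I=[t_0,t_1]\subset[0,T]$ let
\[
Z(I)=\sum_{*}\big(\|D^\alpha\Lambda_*\|_{\Sxy(I)}+\|\jb{\nabla_X}^\alpha\Lambda_*\|_{\Col(I)}\big).
\]
This is finite by smoothness. By \eqref{b1}, \eqref{b3} and \eqref{nA},
\[
\|D^\alpha F_*\|_{\St'(I)}\ls\delta(I)Z(I),\qquad\delta(I):=\mu(I)^{1/4}+\mu(I)^{\frac{1-\alpha}2}.
\]
Apply Theorem \ref{linthm}, with initial time $t_0$, to $\Lambda$ with forcing $1_IF$. Apply it also, with $W=0$, to $\Lambda_c$ with forcing $1_IF_c$. Since $\Lambda_p=\Lambda-\Lambda_c$ and $s\ge\alpha$, we get
\[
Z(I)\le C\sum_*\|D^\alpha\Lambda_*(t_0)\|_{L^2}+C\delta(I)Z(I).
\]

We now subdivide in time, following Bourgain \cite{Bourgain}. Split $[0,T]$ into $O(1+\mu_0^2)$ intervals on which $C\delta(I)\le\frac12$. On each of them the last term is absorbed, and $Z(I)$ controls the data for the next interval. This bounds the first three terms.

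By Proposition \ref{known}(iv), \eqref{b1} and \eqref{b2},
\[
\|D^\alpha\Gamma_*\|_{\Sxy(I)}\ls\|D^\alpha\Gamma_*(t_0)\|_{L^2}+\mu(I)^{1/4}\|D^\alpha\Gamma_*\|_{\Sxy(I)}+Z(I)^2 .
\]
Similarly, \eqref{eqphi} gives
\[
\|\jb\nabla^\alpha\phi\|_{\St(I)}\ls\|\phi(t_0)\|_{H^\alpha}+\big(\mu(I)^{1/4}+\|n_{\Lambda_p}\|_{L^2(I)}\big)\|\jb\nabla^\alpha\phi\|_{\St(I)} .
\]
We already control $\|n_{\Lambda_p}\|_{L^2[0,T]}$, so a further subdivision finishes the proof.
\end{proof}

\section{The nonlinear equation, step 2: the Morawetz estimate}

The next lemma takes the place of the monotonicity of $v$.

\begin{lemma}\label{virial}
Let $0\le\kappa\le1$, and let $A$ be a real symmetric $3\times3$ matrix with $A\ge0$. Then
\[
-\int Az\cdot\nabla v(z)\,f_\kappa(z)^2\,dz\ge0 .
\]
\end{lemma}

\begin{proof}
It suffices to take $A=e\otimes e$ with $|e|=1$. Let $q=vf_\kappa\ge0$. By \eqref{fk},
\[
\partial_ef_\kappa(z)=\frac\kappa{8\pi}\int\frac{e\cdot(z-z')}{|z-z'|^3}\,q(z')\,dz' .
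\]
Integrating by parts and then symmetrizing in $z,z'$, we find
\begin{align*}
-\int(e\cdot z)(\partial_ev)f_\kappa^2&=\int vf_\kappa^2+2\int(e\cdot z)\,q\,\partial_ef_\kappa\\
&=\int vf_\kappa^2+\frac\kappa{8\pi}\iint\frac{(e\cdot(z-z'))^2}{|z-z'|^3}\,q(z)q(z')\,dz\,dz'\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{mor}
There is $N_0$ such that $\|\rho\|_{L^2([0,\infty)\times\R^3)}\le C_0$ for $N\ge N_0$. If $v$ is radial and nonincreasing, one can take $N_0=1$.
\end{proposition}

\begin{proof}
We first recall the interaction Morawetz computation of \cite{CKSTT}, which was adapted to the HFB system in \cite{CGMZ}. Equations \eqref{eqphi} and \eqref{eqG} give
\[
i\partial_t\Gamma=[-\Delta,\Gamma]+\int\big(V_N(x-w)-V_N(y-w)\big)\Gamma_2(x,y;w)\,dw,
\]
where
\[
\Gamma_2=\Gamma(x,y)\rho(w)+\Gamma(x,w)\Gamma(w,y)+\Lambda(x,w)\bar\Lambda(w,y)-2\Gamma_c(x,y)|\phi(w)|^2 .
\]
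Note that $\Gamma_2(x,x;w)=\rho_2(x,w)$. Let $J=2\operatorname{Im}\nabla_x\Gamma|_{x=y}$. Then $\partial_t\rho+\operatorname{div}J=0$ and
\[
\partial_tJ_j=\partial_j\Delta\rho-4\sum_l\partial_l\operatorname{Re}\langle\partial_j\psi,\partial_l\psi\rangle-2\int\partial_jV_N(x-y)\rho_2(x,y)\,dy .
\]

Let $\Psi=|\cdot|*\rho$, which is convex. Only its derivatives $\nabla\Psi=\frac x{|x|}*\rho$, $\nabla^2\Psi,\dots$ are used. Let $\mathcal M(t)=\int J\cdot\nabla\Psi$, so that $|\mathcal M|\le C_0^2$. With $a(x)=|x|$ we have $\Delta^2a=-8\pi\delta$. Summing over $j,l$,
\begin{multline*}
\mathcal M'=8\pi\|\rho\|_{L^2}^2+\mathcal I\\
+\iint\partial_{jl}a(x-y)\big[4\rho(y)\operatorname{Re}\langle\partial_j\psi,\partial_l\psi\rangle(x)-J_j(x)J_l(y)\big]dx\,dy,
\end{multline*}
where, since $v$ is even and $\rho_2$ is symmetric,
\[
\mathcal I(t)=-\iint\big(\nabla\Psi(x)-\nabla\Psi(y)\big)\cdot\nabla V_N(x-y)\,\rho_2(x,y)\,dx\,dy .
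\]
The integral containing $\partial_{jl}a$ is nonnegative, by Cauchy--Schwarz for the form $\nabla^2a\ge0$ and symmetry in $x,y$. Hence
\begin{equation}\label{mor1}
8\pi\mu([0,T])^2\le2C_0^2-\int_0^T\mathcal I\,dt .
\end{equation}
If $v$ is radial and nonincreasing, then $\mathcal I\ge0$ by convexity of $\Psi$, and we are done.

For general $v$, suppose that $\mu([0,T])\le C_0$. We claim that
\begin{equation}\label{mor2}
\int_0^T\mathcal I\,dt\ge-CM^{-1/4},
\end{equation}
with $C$ independent of $N$ and $T$. By Proposition \ref{cond}, we can apply Theorem \ref{linthm} with forcing $1_{[0,T]}F$ and $\NN\ls1$. Also
\[
\|\nabla^2\Psi\|_{L^\infty}\ls\||x|^{-1}*\rho\|_{L^\infty}\ls\|\rho\|_{L^1}^{1/3}\|\rho\|_{L^2}^{2/3}\ls\omega(t)^{4/3}\ls1,
\]
and Hardy's inequality gives
\[
\|\nabla^3\Psi\|_{L^\infty}\ls\||x|^{-2}*\rho\|_{L^\infty}\ls\|\nabla\psi\|_{L^2}^2\ls1 .
\]
We make three replacements in $\int_0^T\mathcal I\,dt$, using $\int|z|^{1+\sigma}|\nabla V_N|\,dz\ls M^{-\sigma}$.

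First, replace $\nabla\Psi(x)-\nabla\Psi(y)$ by $\nabla^2\Psi(X)z$. The error is
\[
\ls M^{-1}\sup_z\|\rho_2\|_{L^1(dt\,dX)}\ls M^{-1}\big(\|\Lambda\|_{\Col([0,T])}^2+\mu([0,T])^2\big)\ls M^{-1}.
\]

Second, replace $|\Lambda|^2$ by $f_\kappa(Mz)^2|\ell(t,X)|^2$. By \eqref{l3} and Cauchy--Schwarz, the error is $\ls M^{-1/2}$.

Third, replace $r(x,y)$ by $r(X,X)$. By \eqref{rho2}, $r$ is a bounded quartic form in $\psi(x),\psi(y)$. Interpolation between $L^2$ and $L^6$ gives $\|\psi(\cdot\pm\frac z2)-\psi\|_{L^4}\ls|z|^{1/4}$. Therefore
\[
\int|r(x,y)-r(X,X)|\,dX\ls|z|^{1/4}\omega(t)^3 .
\]
The decay of $\nabla^2\Psi$ supplies the missing time integrability, and the error is
\[
\ls M^{-1/4}\int_0^T\omega^{3+\frac43}\,dt\ls M^{-1/4}\int_0^T\omega^4\,dt\ls M^{-1/4}.
\]

After rescaling $z$, what remains is
\[
-\int_0^T\!\!\iint\nabla^2\Psi(X)z\cdot\nabla v(z)\,\big[f_\kappa(z)^2|\ell(t,X)|^2+r(X,X)\big]\,dz\,dX\,dt .
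\]
This is nonnegative by Lemma \ref{virial}, used with $f_\kappa$ and with $f_0=1$. So \eqref{mor2} holds.

Choose $N_0$ so that $CM^{-1/4}\le C_0^2$ for $N\ge N_0$. By \eqref{mor1}, the bound $\mu([0,T])\le C_0$ then implies $\mu([0,T])\le C_0/2$. Since $\mu([0,T])$ is continuous in $T$ and vanishes at $T=0$, the bound holds for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and of \eqref{m4}]
Proposition \ref{mor} and \eqref{G1} give \eqref{m1}. Proposition \ref{cond} now holds on $[0,\infty)$. It gives \eqref{m2} and $\|D^\alpha F_*\|_{\St'}\ls1$. One application of Theorem \ref{linthm} on the whole line, to $\Lambda$ and to $\Lambda_c$, gives \eqref{m3} and \eqref{m4}.
\end{proof}

\section{Estimates for $\sh(k)$ and for $\Gamma$}

\begin{proof}[Proof of Theorem \ref{shthm}]
We use the standard Bogoliubov--de Gennes form of the equations. Let the bounded operators $\cc(t),\sn(t)$ solve
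\[
i\partial_t\cc=H\cc+K\bar\sn,\qquad i\partial_t\sn=H\sn+K\bar\cc,
\]
with $\cc(0)=\overline{\ch(k(0))}$ and $\sn(0)=\sh(k(0))$. Then $a=\sn\sn^*$, $a'=\cc\cc^*-1$ and $b=\sn\cc^T$ satisfy
\begin{align*}
i\partial_ta&=[H,a]+Kb^*-b\bar K,\\
i\partial_ta'&=[H,a']+K\bar b-b^T\bar K,\\
i\partial_tb&=Hb+b\bar H+K(1+\bar a')+aK .
\end{align*}
By \eqref{eqG} and \eqref{eqL}, $(N\Gamma_p,N\Gamma_p,N\Lambda_p)$ solves the same linear system with the same data. For fixed $N$ the operators $H+\Delta$ and $K$ are bounded, so the solution is unique. Thus $\sn\sn^*=N\Gamma_p$, and
\begin{equation}\label{same}
\|\sn(t,x,\cdot)\|_{L^2}=\|\sh(k)(t,x,\cdot)\|_{L^2}.
\end{equation}

We split off the singular part of $\sn$, in the spirit of the splitting of $\sh(2k)$ in \cite{GM1}. Let $\Sigma$ solve
\[
i\partial_t\Sigma=H\Sigma+\Sigma\bar H+K,\qquad\Sigma(0)=0 .
\]
Since $K=Ng$ for $t\ge0$, this reads $\Sop(\Sigma+NGg)=\BB(\Gamma_*,\Sigma)$. Let $0\le\gamma\le\alpha$. By \eqref{l2} and complex interpolation, $\|D^\gamma NGg\|_{\Sxy}\ls N^{\gamma/\alpha}$. Proposition \ref{known}(i), \eqref{b1} and subdivision in time now give
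\begin{equation}\label{Sig}
\|D^\gamma\Sigma\|_{\Sxy}\ls N^{\gamma/\alpha}.
\end{equation}

Let $\UU(t)$ be the unitary propagator of $H(t)$, with $\UU(0)=1$. Put $\sn_0=\Sigma\bar\UU$, $\sn_1=\sn-\sn_0$ and $\cc_1=\cc-\UU$. Since $i\partial_t\sn_0=H\sn_0+K\bar\UU$, we have
\[
i\partial_t\cc_1=H\cc_1+K(\bar\sn_0+\bar\sn_1),\qquad i\partial_t\sn_1=H\sn_1+K\bar\cc_1 .
\]
Regard these kernels as $L^2(dy)$-valued functions of $(t,x)$. Right multiplication by $\bar\UU$ commutes with $\jb{\nabla_x}^\gamma$ and preserves the $L^2(dy)$ norm. So \eqref{Sig} gives $\|\jb{\nabla_x}^\gamma\sn_0\|_{\St}\ls N^{\gamma/\alpha}$. Since $\cc(0)\ge1$, we have $\cc_1(0)^2\le\cc(0)^2-1=\sn(0)\sn(0)^*$, and hence
\[
\|\jb{\nabla_x}^\gamma\cc_1(0)\|_{L^2}\le\|\jb{\nabla_x}^\gamma\sh(k(0))\|_{L^2}.
\]

Divide $[0,\infty)$ into a bounded number of intervals on which $\mu(I)$ and $\|n_\Lambda\|_{L^2(I)}$ are small. On each one, apply the Hilbert space valued Strichartz estimates, together with \eqref{b1} and \eqref{b2}, to $(\cc_1,\sn_1)$. We obtain
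\begin{equation}\label{sest}
\|\jb{\nabla_x}^\gamma\sn\|_{\St}\ls N^{\gamma/\alpha}+\|\jb{\nabla_x}^\gamma\sh(k(0))\|_{L^2}.
\end{equation}
The case $\gamma=0$, with \eqref{same} and the symmetry of $\sh(k)$, is the first assertion of the theorem. Estimate \eqref{sh2} follows because the operator norms of $\sh(k)$ and $\ch(k)$ are at most $1+\|\sh(k)\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of \eqref{m5}]
Take $\gamma=\alpha/2$ in \eqref{sest}. By the energy bound, the right side is $\ls N^{1/2}$. Let $q=\frac3{1-\alpha}$, so that $W^{\alpha/2,6}\subset L^q$. From \eqref{same} and \eqref{m2} we conclude that $\|\psi\|_{L^2(dt)L^q(dx)}\ls1$.

Let $\frac1p=\frac12+\frac1q$. By Sobolev's and H\"older's inequalities, uniformly in $z$,
\[
\||\nabla_X|^\alpha\Gamma_*(t,\cdot,z)\|_{L^2}\ls\|\nabla_X\Gamma_*(t,\cdot,z)\|_{L^p}\ls\|\nabla\psi(t)\|_{L^2}\|\psi(t)\|_{L^q}.
\]
Also $\|\Gamma_*(t,\cdot,z)\|_{L^2}\le\|\rho(t)\|_{L^2}$. Both right sides are bounded in $L^2(dt)$.
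\end{proof}

\section{Derivatives of higher order}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We argue as in \cite[Section 7]{CDGMZ}. The operator $\nabla_X$ generates simultaneous translations in $x$ and $y$. It therefore commutes with $W$ and satisfies the Leibniz rule on $\BB$. Let
\begin{multline*}
Z_j(I)=\|\jb\nabla^\alpha\nabla^j\phi\|_{\St(I)}+\sum_*\Big(\|D^\alpha\nabla_X^j\Lambda_*\|_{\Sxy(I)}+\|D^\alpha\nabla_X^j\Gamma_*\|_{\Sxy(I)}\\
+\|\jb{\nabla_X}^\alpha\nabla_X^j\Lambda_*\|_{\Col(I)}+\||\nabla_X|^\alpha\nabla_X^j\Gamma_*\|_{\Col(I)}\Big).
\end{multline*}
Parts (a) and (b) bound $Z_0([0,\infty))$. Suppose $Z_0,\dots,Z_{j-1}$ are bounded.

Applying $\nabla_X^j$ to \eqref{system}, and $\nabla^j$ to \eqref{eqphi}, produces terms $\BB(\nabla_X^lA,\nabla_X^{j-l}B)$. Here $A$ is $\Lambda_*$ or $\Gamma_*$, and $B$ is $\Lambda_*$, $\Gamma_*$ or $\phi$. We estimate all of them by \eqref{b2}. By \eqref{nA}, \eqref{m3} and \eqref{m5},
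\[
\|n_A\|_{L^2[0,\infty)}\ls1,\qquad\|n_{\nabla_X^lA}\|_{L^2(I)}\ls1+Z_l(I).
\]

Divide $[0,\infty)$ into a bounded number of intervals on which all the norms $\|n_A\|_{L^2(I)}$ and $\|D^\alpha B\|_{\St^4(I)}$ are at most $\epsilon$. The terms with $l=0$ or $l=j$ are then $\ls\epsilon(1+Z_j(I))$, and the others are $\ls1$. On compact subintervals $I=[t_0,t_1]$, Theorem \ref{linthm} and Proposition \ref{known}(iv) give
\[
Z_j(I)\le Cd_j(t_0)+C\epsilon Z_j(I)+C,
\]
where $d_j(t_0)$ is the sum of the $L^2$ norms of $\jb\nabla^\alpha\nabla^j\phi$, $D^\alpha\nabla_X^j\Lambda_*$ and $D^\alpha\nabla_X^j\Gamma_*$ at time $t_0$. Taking $C\epsilon\le\frac12$ and iterating, we bound $Z_j([0,\infty))$, and hence $\|D^\alpha\nabla_X^jF_*\|_{\St'}$. Theorem \ref{linthm} then gives \eqref{m3} and \eqref{m4} for $\nabla_X^j\Lambda_*$.
\end{proof}

\section{The limit of the condensate $\phi$}

In this section $\|\sh(k(0))\|_{L^2}\le C_0$. By \eqref{sh2}, and by \eqref{b1}, \eqref{b2} with $\gamma=0$,
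\begin{equation}\label{small}
\|\Lambda_p\|_{\Sxy}+\|\Gamma_p\|_{\Sxy}+\|F_p\|_{\St'}\ls N^{-1}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{GP}]
We have $U=\Lambda_c+U_p$, where $\Sop U_p=hF_p$ and $U_p(0)=\Lambda_p(0)$. Split $U_p$ with the multiplier $\theta(\zeta/N)$. By Bernstein's inequality, Proposition \ref{known}(i) and \eqref{small}, the low frequency part has $\Col$ norm
\[
\ls N^{1/2}\|U_p\|_{\LL^6}\ls N^{-1/2}.
\]
The high frequency part satisfies the same bound, by Lemma \ref{trace} with $\sigma=0$ and $b=N^{1/2}(1-\theta(\zeta/N))$. Thus $\|\ell-\phi^2\|_{L^2(dt\,dX)}\ls N^{-1/2}$, and \eqref{gp1} follows from \eqref{l3}.

Let $\rho_p(x)=\Gamma_p(x,x)$, and rewrite \eqref{eqphi} as
\[
i\partial_t\phi+\Delta\phi=(V_N\Lambda)\bar\phi+(V_N*\rho_p)\phi+(V_N\Gamma_p)\phi .
\]
We measure errors in $L^2(dt)L^{6/5}(dx)$. Theorem \ref{shthm} gives $\|\rho_p(t)\|_{L^1}\ls N^{-1}$, and the energy gives $\|\rho_p(t)\|_{L^3}\ls1$. So the last two terms are
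\[
\ls\|\rho_p\|_{L^\infty L^{3/2}}\|\phi\|_{L^2L^6}\ls N^{-1/2}.
\]
By \eqref{gp1} and $\|\phi\|_{L^\infty L^3}\ls1$, the first term equals
\[
\int V_N(z)f_\kappa(Mz)\,\phi(x-\tfrac z2)^2\,\bar\phi(x-z)\,dz+O(M^{-1/2}).
\]
We remove the translations using $\|\phi(\cdot-z)-\phi\|_{L^\infty L^3}\ls|z|^{1/2}$ and $\|\phi\|_{L^4L^4}\ls1$. This gives
\[
\|i\partial_t\phi+\Delta\phi-b_\kappa|\phi|^2\phi\|_{L^2L^{6/5}}\ls M^{-1/2}.
\]

Since $0\le b_\kappa\le\int v$, conservation of energy and the interaction Morawetz estimate \cite{CKSTT} bound $\varphi$ in $L^\infty H^1\cap L^4L^4$, and hence in $L^8L^4$. The same bound holds for $\phi$. On $I=[t_0,t_1]$, the Strichartz estimates give
\begin{multline*}
\|\phi-\varphi\|_{\St(I)}\ls\|(\phi-\varphi)(t_0)\|_{L^2}+M^{-1/2}\\
+\big(\|\phi\|_{L^8(I)L^4}^2+\|\varphi\|_{L^8(I)L^4}^2\big)\|\phi-\varphi\|_{L^{8/3}(I)L^4}.
\end{multline*}
Subdivision in time proves \eqref{gp2}.
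\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The data satisfy the hypotheses of Corollary \ref{GP} with $\alpha=\frac12$. Since $\varphi$ is bounded in $H^1$ and $\partial_t\varphi$ in $H^{-1}$, \eqref{gp2} gives $\|\phi(t)-\phi(0)\|_{L^2}\ls t^{1/2}+M^{-1/2}$.

Fix a small $t_0\in(0,1)$ and a nonzero $\chi_0\in C_0^\infty(0,t_0)$ with $\chi_0\ge0$. Put
\[
\chi(t,X)=\chi_0(t)\phi(0,X)^2,\qquad\chi_M=\chi(t,X)e^{-|Mz|^2}.
\]
Then $|\langle\phi^2,\chi\rangle|\gtrsim1$ for large $N$, where the pairing is in space-time. The integral $\int vf_\kappa e^{-|z|^2}dz$ is continuous in $\kappa\in[0,1]$, and it is positive because $vf_\kappa\not\equiv0$ by \eqref{fk}. So \eqref{gp1} gives
\[
|\langle W\Lambda,\chi_M\rangle|\gtrsim N^{-1}.
\]

Now pair the equation $\Sop\Lambda_p+W\Lambda=F_p$ with $\chi_M$, and write $\Sop=\frac1i\partial_t-\frac12\Delta_X-2\Delta_z$. We have
\[
\|\chi_M\|_{\Sxy}+\|\partial_t\chi_M\|_{L^1L^2}+\|\Delta_X\chi_M\|_{L^1L^2}\ls M^{-3/2}.
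\]
By \eqref{small}, the terms with $F_p$, $\partial_t$ and $\Delta_X$ are therefore $O(N^{-1}M^{-3/2})$. For large $N$ it follows that
\[
N^{-1}\ls|\langle\Lambda_p,\Delta_z\chi_M\rangle|\le\sup_{0\le t\le1}\|D^\gamma\Lambda_p(t)\|_{L^2}\,\|D^{-\gamma}\Delta_z\chi_M\|_{L^1L^2}.
\]
Since $\jb\xi^{-\gamma}\jb\eta^{-\gamma}\ls\jb P^{2\gamma}\jb\zeta^{-2\gamma}$ and $\gamma\le1$, the last norm is $\ls M^{\frac12-2\gamma}$. This proves the lower bound. The energy bounds $D^\gamma\Lambda_c$ in $L^\infty L^2$, so $D^\gamma\Lambda$ is unbounded when $\beta(2\gamma-\frac12)>1$.
\end{proof}

\end{document}
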